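\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\id}{id}

\title{Diagonality of reducive graphs via unions of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Misawa, Nishimura, Saito, and Tanaka introduced reducive graphs and proved that their magnitude homology is concentrated on the diagonal.
We give a short, self-contained proof of this theorem.
For any graph, the magnitude homology at a fixed initial vertex is, up to a shift, the reduced homology of a union of cones.
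We show that the partition in the definition of reducivity is equivalent to one identity between distance functions.
This identity computes the intersection of each cone with the union of the preceding ones, and the theorem follows from the Mayer--Vietoris sequence.
The same identity gives a quick proof that weakly modular graphs are reducive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Magnitude is an invariant of a finite graph built from its shortest-path metric \cite{Lei19}.
Hepworth and Willerton \cite{HW17} lifted it to a bigraded homology theory $\MH_{n,\ell}(G)$.
They called a graph \emph{diagonal} when these groups vanish for $n\ne\ell$, and asked for a graph-theoretic description of such graphs.
Ivanov and Mukoseev \cite{IM26} showed that the diagonal graphs are exactly those whose distance algebra is Koszul over all fields.

Diagonality was first established one family at a time.
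Hepworth and Willerton treated trees and joins, Gu \cite{Gu18} treated pawful graphs and the icosahedral graph, and Bottinelli and Kaiser \cite{BK21} treated median graphs.
Misawa, Nishimura, Saito, and Tanaka \cite{MNST26} then found a general sufficient condition, called \emph{reducivity} (see Definition~\ref{def:reducive}).
Their main theorem is the following.

\begin{mainthm}[{\cite[Theorem~A]{MNST26}}; Theorem~\ref{thm:main}]\label{thm:A}
If a finite connected graph is reducive, then it is diagonal.
\end{mainthm}

In this paper, we give a simpler proof of Theorem~\ref{thm:A}, with integer coefficients and no additional hypothesis.
It uses only the triangle inequality and the long exact sequence in homology.

\smallskip
\paragraph{\textit{Unions of cones}}
For a nonempty set $A$ of vertices, let $F_r(A)$ be the augmented chain complex of vertex sequences that can be visited in order by a walk of length at most $r$ starting in $A$.
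Its differential is the ordinary alternating sum of all faces.
When $A$ is a single vertex, $F_r(A)$ is a cone.
When $A$ consists of a vertex $u$ and all its neighbors, $F_r(A)$ computes the magnitude homology at $u$ in length degree $r+1$ (see Lemma~\ref{lem:cone}).

Sums and intersections of these complexes correspond to minima and maxima of distance functions.
The key observation is that the partition required by reducivity is equivalent to an identity
\[
    \max\{d(A,x),d(w,x)\}=1+d(B,x)\qquad(x\in V),
\]
where $A$ and $B$ each consist of a vertex and some of its neighbors (see Lemma~\ref{lem:metric}).
Hence
\[
    F_r(A)+F_r(w)=F_r(A\cup w),\qquad F_r(A)\cap F_r(w)=F_{r-1}(B),
\]
and we can attach the cones one at a time.

\smallskip
\paragraph{\textit{Relation to earlier arguments}}
The proof in \cite[Section~3.2]{MNST26} works inside the magnitude chain complex.
Its main step is a chain homotopy equivalence from a quotient complex to a shifted subcomplex, obtained from four maps in six auxiliary lemmas.
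We keep the order of induction of \cite{MNST26}, which is built into the definition of reducivity.
The quotient complexes and the homotopy equivalence are replaced by the two equalities above (see Remark~\ref{rem:compare}).

Reducivity can also be read as a version, for algebras with several idempotents, of the Koszul filtrations of Conca, Trung, and Valla \cite{CTV01} (see Piontkovski \cite{Pio03} for the noncommutative case).
A proof along those lines needs the description of magnitude homology as Tor over the distance algebra, due to Asao and Ivanov \cite{AI24}, together with an adaptation of the filtration argument to that algebra.
Our proof needs neither.

The complex containing all the $F_r(A)$ is the augmented form of the reachability complex of Hepworth and Roff \cite{HR23}.
Its filtration by length appears in \cite[Remark~8.7]{HW17} and was studied by Di, Ivanov, Mukoseev, and Zhang \cite{DIMZ24}.
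Asao and Izumihara \cite{AI21} expressed magnitude homology through pairs of simplicial complexes, and Kitajima \cite{Kit26} related the length filtration of a graded poset to shellability.
Attaching cones along highly connected intersections is a classical device in poset topology; compare the recursive atom orderings of Bj\"orner and Wachs \cite{BW83}.
What we add is the use of the complexes $F_r(A)$ and the metric form of reducivity.

\smallskip
\paragraph{\textit{Weakly modular graphs}}
The metric form is also convenient to verify.
We illustrate this by reproving the following result without the criteria of \cite[Section~4]{MNST26}.

\begin{mainthm}[{\cite[Theorem~B~(i)]{MNST26}}; Theorem~\ref{thm:wm}]\label{thm:B}
Every finite weakly modular graph is reducive, and therefore diagonal.
\end{mainthm}

Basis graphs of even $\Delta$-matroids and of $q$-matroids are also shown to be reducive in \cite{MNST26}.
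We do not repeat those verifications.

\smallskip
\paragraph{\textit{Organization of the paper}}
Section~\ref{sec:pre} fixes notation and recalls magnitude homology.
Section~\ref{sec:reducive} contains the proof of Theorem~\ref{thm:A}, and Section~\ref{sec:app} that of Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let $G=(V,E)$ be a finite connected simple graph with shortest-path metric $d$.
The set of neighbors of $u\in V$ is $\Gamma(u)$.
We drop the braces around singletons, so that $u\cup S$ means $\{u\}\cup S$.
For a nonempty set $A\subseteq V$, put $d(A,x)=\min_{a\in A}d(a,x)$.

A \emph{sequence} of degree $n\ge0$ is a tuple $(x_0,\ldots,x_n)$ of vertices with $x_{i-1}\ne x_i$ for $1\le i\le n$.
Its \emph{length} is
\[
    L(x_0,\ldots,x_n)=\sum_{i=1}^n d(x_{i-1},x_i).
\]
A chain complex is \emph{acyclic} if its homology is zero in every degree.

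\subsection{Magnitude homology}
\begin{defi}[\cite{HW17}]
Let $\MC_{n,\ell}(G)$ be the free abelian group on the sequences of degree $n$ and length $\ell$.
The boundary of $(x_0,\ldots,x_n)$ is
\[
    \sum_i(-1)^i(x_0,\ldots,\widehat{x_i},\ldots,x_n),
\]
summed over those $0<i<n$ for which deleting $x_i$ preserves the length.
The homology of this complex is the \emph{magnitude homology} $\MH_{n,\ell}(G)$.
The graph is \emph{diagonal} if $\MH_{n,\ell}(G)=0$ for $n\ne\ell$.
\end{defi}

The differential fixes $x_0$, so $\MC_{*,\ell}(G)$ is the direct sum over $u\in V$ of the subcomplexes $\MC_{*,\ell}(G;u)$ spanned by the sequences with $x_0=u$.
We write $\MH_{n,\ell}(G;u)$ for their homology.
A sequence of degree $n$ has length at least $n$.
Thus $G$ is diagonal as soon as $\MH_{n,\ell}(G;u)=0$ for all $u$ and all $n<\ell$.

\section{Reducive graphs}\label{sec:reducive}

\subsection{The main theorem}
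For $u\in V$ and $S\subseteq\Gamma(u)$, put
\[
    T_u(S)=\{x\in V\mid d(s,x)=d(u,x)-1\text{ for some }s\in S\}.
\]

\begin{defi}[{\cite[Section~3.1]{MNST26}}]\label{def:reducive}
Let $w\in\Gamma(u)$, $S\subseteq\Gamma(u)\setminus w$, and $R\subseteq\Gamma(w)$.
The vertex $u$ is \emph{$(S,R)$-reducible} to $w$ if
\[
    V=\bigl(T_u(w)\setminus T_u(S)\bigr)\sqcup T_w(R).
\]
The graph $G$ is \emph{reducive} if each vertex $u$ can be given a family $\mathcal R_u$ of subsets of $\Gamma(u)$ so that the following hold for all $u$.
\begin{itemize}
    \item[(R1)] $\Gamma(u)\in\mathcal R_u$.
    \item[(R2)] Each nonempty $S\in\mathcal R_u$ has an element $w$ such that $S\setminus w\in\mathcal R_u$ and $u$ is $(S\setminus w,R)$-reducible to $w$ for some $R\in\mathcal R_w$.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:main}
If $G$ is reducive, then $G$ is diagonal.
\end{thm}

We first rewrite reducibility in terms of distances.

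\begin{lemma}\label{lem:metric}
Let $w\in\Gamma(u)$, $S\subseteq\Gamma(u)\setminus w$, and $R\subseteq\Gamma(w)$.
Then $u$ is $(S,R)$-reducible to $w$ if and only if
\begin{equation}\label{eq:metric}
    \max\{d(u\cup S,x),\,d(w,x)\}=1+d(w\cup R,x)\qquad\text{for all }x\in V.
\end{equation}
\end{lemma}

\begin{proof}
The distances from $x$ to two adjacent vertices differ by at most $1$.
Hence each side of \eqref{eq:metric} equals $d(w,x)$ or $d(w,x)+1$.
The left side takes the larger value exactly when both inequalities in
\[
    d(u\cup S,x)\le d(u,x)\le d(w,x)+1
\]
are equalities, that is, when $x\in T_u(w)\setminus T_u(S)$.
The right side takes the larger value exactly when $d(w\cup R,x)=d(w,x)$, that is, when $x\notin T_w(R)$.
\end{proof}

\subsection{Magnitude homology as the homology of a union of cones}
Let $C_*$ be the usual normalized augmented chain complex on the set $V$.
Its basis consists of all sequences, together with the empty tuple in degree $-1$, and
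\[
    \partial(x_0,\ldots,x_n)=\sum_{i=0}^n(-1)^i(x_0,\ldots,\widehat{x_i},\ldots,x_n).
\]
Here a tuple with two equal consecutive entries is read as $0$.

\begin{defi}
For a nonempty set $A\subseteq V$ and an integer $r\ge-1$, let $F_r(A)\subseteq C_*$ be spanned by the empty tuple and the sequences with
\begin{equation}\label{eq:F}
    d(A,x_0)+L(x_0,\ldots,x_n)\le r.
\end{equation}
\end{defi}

By the triangle inequality, deleting an entry cannot increase the left side of \eqref{eq:F}.
Hence $F_r(A)$ is a subcomplex.

\begin{lemma}\label{lem:cone}
For every graph $G$, every vertex $u$, and every $\ell\ge0$, the following hold.
\begin{enumerate}[(i)]
    \item The complex $F_\ell(u)$ is acyclic.
    \item $\MH_{n,\ell}(G;u)\cong H_{n-1}\bigl(F_{\ell-1}(u\cup\Gamma(u))\bigr)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cone operator $h(x_0,\ldots,x_n)=(u,x_0,\ldots,x_n)$ satisfies $\partial h+h\partial=\id$ on $C_*$.
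It preserves $F_\ell(u)$, since it does not change $d(u,x_0)+L$ and sends the empty tuple to $(u)$.

(ii) Put $N=u\cup\Gamma(u)$.
If $x_0\ne u$, then $d(N,x_0)=d(u,x_0)-1$, so the sequence lies in $F_\ell(u)$ if and only if it lies in $F_{\ell-1}(N)$.
If $x_0=u$, the two membership conditions read $L\le\ell$ and $L\le\ell-1$, respectively.
Thus $F_{\ell-1}(N)\subseteq F_\ell(u)$, and the quotient is free on the sequences with $x_0=u$ and $L=\ell$.
A face survives in the quotient exactly when it is again such a sequence, that is, when it deletes an inner entry and preserves the length.
Therefore
\[
    F_\ell(u)/F_{\ell-1}(N)=\MC_{*,\ell}(G;u).
\]
By (i), the connecting homomorphism is the required isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix families $\mathcal R_u$ satisfying (R1) and (R2).
We claim that
\begin{equation}\label{eq:claim}
    H_n\bigl(F_r(u\cup S)\bigr)=0\qquad\text{for all }u\in V,\ S\in\mathcal R_u,\ r\ge-1,\ n<r.
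\end{equation}
Taking $S=\Gamma(u)$ and $r=\ell-1$, this gives the theorem by Lemma~\ref{lem:cone}~(ii).

We use induction on $r$ and, for fixed $r$, on $|S|$.
If $r=-1$, there are no chains of degree $n<r$.
If $r\ge0$ and $S=\emptyset$, apply Lemma~\ref{lem:cone}~(i).
Otherwise, take $w$ and $R$ from (R2), and put $A=u\cup(S\setminus w)$ and $B=w\cup R$.
For every $x\in V$ we have
\[
    \min\{d(A,x),d(w,x)\}=d(u\cup S,x),\qquad
    \max\{d(A,x),d(w,x)\}=1+d(B,x),
\]
the second identity by Lemma~\ref{lem:metric}.
All our complexes are spanned by subsets of one basis, so \eqref{eq:F} gives
\[
    F_r(A)+F_r(w)=F_r(u\cup S),\qquad F_r(A)\cap F_r(w)=F_{r-1}(B).
\]
The Mayer--Vietoris sequence of these two subcomplexes contains
\[
    H_n(F_r(A))\oplus H_n(F_r(w))\longrightarrow H_n(F_r(u\cup S))\longrightarrow H_{n-1}(F_{r-1}(B)).
\]
For $n<r$, the left term is zero by the induction on $|S|$ and Lemma~\ref{lem:cone}~(i), and the right term is zero by the induction on $r$.
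This proves \eqref{eq:claim}.\qed

\begin{rema}\label{rem:compare}
Let $\ell\ge1$ and $S\subseteq\Gamma(u)$.
The quotient $F_{\ell-1}(u\cup S)/F_{\ell-1}(u)$ is free on the sequences with $x_0\in T_u(S)$ and $d(u,x_0)+L=\ell$.
Up to a shift of degree and the sign of the differential, prefixing $u$ identifies it with the subcomplex of $\MC_{*,\ell}(G;u)$ spanned by the sequences whose second entry lies in $T_u(S)$.
These subcomplexes, split according to the last entry, are the ones used in \cite{MNST26}.
Since $F_{\ell-1}(u)$ is acyclic, \eqref{eq:claim} also recovers the vanishing proved there for every $S\in\mathcal R_u$.

In \cite{MNST26}, the inductive step compares two such quotients, taken modulo cones with different apexes $u$ and $w$, and this is what calls for a homotopy equivalence.
Before passing to the quotients, the comparison is an equality.
\end{rema}

\section{Applications}\label{sec:app}

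\subsection{Weakly modular graphs}
\begin{defi}[{\cite[Definition~2.1]{CCHO20}}]
The graph $G$ is \emph{weakly modular} if any two vertices $z,w$ with $d(z,x)=d(w,x)=r$ have a common neighbor at distance $r-1$ from $x$ in each of the following cases.
\begin{itemize}
    \item[(TC)] The vertices $z$ and $w$ are adjacent.
    \item[(QC)] We have $d(z,w)=2$, and some common neighbor of $z$ and $w$ is at distance $r+1$ from $x$.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:wm}
If $G$ is weakly modular, then $G$ is reducive, and therefore diagonal.
\end{thm}

\begin{proof}
As in \cite{MNST26}, let $\mathcal R_u$ consist of all subsets of $\Gamma(u)$.
Take $w\in\Gamma(u)$ and $S\subseteq\Gamma(u)\setminus w$, and put
\[
    A=u\cup S,\qquad B=\{y\in V\mid d(A,y)\le1,\ d(w,y)\le1\}.
\]
Then $u,w\in B$, and $B=w\cup R$ for some $R\subseteq\Gamma(w)$.
By Lemma~\ref{lem:metric}, it suffices to verify \eqref{eq:metric}.

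Fix $x\in V$ and put $r=\max\{d(A,x),d(w,x)\}$.
The triangle inequality gives $r\le1+d(B,x)$, so it remains to find $y\in B$ with $d(y,x)<r$.
If $w$ or $u$ has this property, we are done.
Otherwise, $d(w,x)=r$ and $d(u,x)\in\{r,r+1\}$.
If $d(u,x)=r$, put $z=u$.
If $d(u,x)=r+1$, then $d(A,x)\le r$ provides $z\in S$ with $d(z,x)=r$.
Now (TC) applies when $z$ and $w$ are adjacent.
When they are not, we are in the second case, and (QC) applies with the common neighbor $u$.
We obtain a common neighbor $y$ of $z\in A$ and $w$ with $d(y,x)=r-1$, and this vertex lies in $B$.

Thus $G$ is reducive, and it is diagonal by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{MNST26}

\bibitem[AI21]{AI21}
Y.~Asao and K.~Izumihara, \emph{Geometric approach to graph magnitude homology}, Homology Homotopy Appl. \textbf{23} (2021); arXiv:2003.08058.

\bibitem[AI24]{AI24}
Y.~Asao and S.~O. Ivanov, \emph{Magnitude homology is a derived functor}, arXiv:2402.14466.

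\bibitem[BK21]{BK21}
R.~Bottinelli and T.~Kaiser, \emph{Magnitude homology, diagonality, and median spaces}, Homology Homotopy Appl. \textbf{23} (2021); arXiv:2003.09271.

\bibitem[BW83]{BW83}
A.~Bj\"orner and M.~Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem[CCHO20]{CCHO20}
J.~Chalopin, V.~Chepoi, H.~Hirai, and D.~Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. \textbf{268} (2020), no.~1309.

\bibitem[CTV01]{CTV01}
A.~Conca, N.~V. Trung, and G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. \textbf{89} (2001), 201--216.

\bibitem[DIMZ24]{DIMZ24}
S.~Di, S.~O. Ivanov, L.~Mukoseev, and M.~Zhang, \emph{On the path homology of Cayley digraphs and covering digraphs}, J. Algebra \textbf{653} (2024).

\bibitem[Gu18]{Gu18}
Y.~Gu, \emph{Graph magnitude homology via algebraic Morse theory}, arXiv:1809.07240.

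\bibitem[HR23]{HR23}
R.~Hepworth and E.~Roff, \emph{The reachability homology of a directed graph}, arXiv:2312.01378.

\bibitem[HW17]{HW17}
R.~Hepworth and S.~Willerton, \emph{Categorifying the magnitude of a graph}, Homology Homotopy Appl. \textbf{19} (2017), 31--60.

\bibitem[IM26]{IM26}
S.~O. Ivanov and L.~Mukoseev, \emph{On diagonal digraphs, Koszul algebras and triangulations of homology spheres}, arXiv:2405.04748.

\bibitem[Kit26]{Kit26}
Y.~Kitajima, \emph{Filtered order complexes and magnitude homology of finite graded posets}, arXiv:2606.15241.

\bibitem[Lei19]{Lei19}
T.~Leinster, \emph{The magnitude of a graph}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 247--264.

\bibitem[MNST26]{MNST26}
R.~Misawa, Y.~Nishimura, T.~Saito, and Y.~Tanaka, \emph{Combinatorial criteria for diagonality in magnitude homology}, arXiv:2611.36993.

\bibitem[Pio03]{Pio03}
D.~Piontkovski, \emph{Noncommutative Koszul filtrations}, arXiv:math/0301233.

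\end{thebibliography}

\end{document}
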